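\documentclass[11pt,aps,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}

\begin{document}

\title{Resonant decay of flat directions: exact criterion and growth rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when supersymmetric flat directions on elliptic orbits are resonantly unstable, and how fast the instability grows. For two independent directions in any gauge theory, the light fluctuations that they share obey one universal equation. We prove that it has exponentially growing solutions whenever the combined amplitude is modulated and the two directions do not move in unison, with at most finitely many exceptional phases for commensurate masses. Circular orbits are stable if each direction has a common soft mass. For elongated orbits we obtain the growth rate in closed form, also for incommensurate masses. The amplification per half period is inversely proportional to the distance of closest approach to the origin. The same resonance occurs for a single $H_uL$ or $udd$ condensate whose flavor composition changes in time. The analysis is linear and neglects the thermal bath.
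\end{abstract}

\maketitle

\section{Introduction}

Light scalar fields can leave inflation with large homogeneous values. The minimal supersymmetric standard model (MSSM) offers many candidates, since its renormalizable potential has hundreds of flat directions~\cite{GKM}. Condensates along them can generate the baryon asymmetry~\cite{AD} and delay thermalization~\cite{AM1}. To describe either process one needs to know how long a condensate stays homogeneous once it oscillates.

Postma and Mazumdar~\cite{PM}, building on~\cite{ASC}, asked whether flat directions decay by preheating~\cite{KLS}. A flat direction is complex and moves on an ellipse that misses the origin. They found that the fields it makes heavy then evolve adiabatically, so that preheating is typically much delayed.

Olive and Peloso~\cite{OP} observed that with two flat directions the light fields can be produced instead, because their mass eigenvectors rotate. This was confirmed numerically in gauged toy models~\cite{BMRW,GOPS}, which also describe part of the MSSM system $udd+QLd$~\cite{Gum}, and on the lattice in a model without gauge fields~\cite{Dufaux}. Allahverdi and Mazumdar argued that the effect needs tuned amplitudes~\cite{AM2}. The analytic conditions obtained in this literature are a surplus of light fields, a moving relative phase, and a large non-adiabaticity matrix. None of them is sufficient, as is stressed in~\cite{BMRW,GOPS,Gum}. To our knowledge, the occurrence and the rate of the resonance in a gauge theory have been found only by numerical integration for chosen parameters.

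In this paper we treat both questions analytically. Section II reduces the problem, for any gauge group, to one mode equation. Section III gives the condition for resonance, valid for all amplitude ratios and ellipticities. Section IV gives the growth rate for elongated orbits. Section V applies the results to the MSSM and extends them to a single direction with several flavors. Section VI discusses their scope.

\section{Preheating}

\subsection{Heavy modes}

Consider an orbit $\Phi=\varphi(\sin mt+if\cos mt)$, where $|f|\le1$ is the ellipticity. A field of mass $g|\Phi|$ evolves adiabatically if~\cite{PM}
\be
|f|\gg q^{-1/4},\qquad q=g^2\varphi^2/4m^2 .
\label{regime}
\ee
We work throughout in this regime, in which ordinary preheating is absent. The fastest background rate $m/|f|$ is then far below the smallest vector mass $g|f|\varphi$. For momenta that are also below this mass, the heavy vector multiplets can be integrated out. At leading order, as in~\cite{GOPS,Gum}, one drops the terms $F_{\mu\nu}^2/g^2$ and $D^2/g^2$:
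\be
{\cal L}=|\partial_\mu\phi-iA^a_\mu T^a\phi|^2-\phi^\dagger(M^2+D^aT^a)\phi .
\label{L}
\ee
Here $\phi$ collects all scalars and $M^2$ is the gauge invariant soft mass matrix. The multipliers $D^a$ impose $D$-flatness. The $A$-terms, which redshift quickly, enter only through the initial conditions. We return to $F$-terms and to the expansion below.

\subsection{Light modes}

Let $e_1,e_2$ be $D$-flat unit vectors lying in different sets of multiplets. We call them \emph{independent} if there are constants $D^a$ such that
\be
M_D^2e_j=m_j^2e_j,\qquad M_D^2=M^2+D^aT^a,\qquad m_j>0 .
\label{indep}
\ee
If each direction has a common soft mass, this holds with $D=0$. The background $\phi=\Phi_1e_1+\Phi_2e_2$, $A_\mu=0$ solves the field equations when $\ddot\Phi_j=-m_j^2\Phi_j$. We take both amplitudes and both ellipticities to be nonzero.

For a fluctuation $\chi$, $D$-flatness and the unitary gauge together give $\phi^\dagger T^a\chi=0$. The spatial gauge currents then vanish at linear order. The terms containing $A_0$ are $A_0^aG^{ab}A_0^b+4A_0^aj^a$, with
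\be
G^{ab}=\phi^\dagger T^aT^b\phi,\qquad j^a=\im\dot\phi^\dagger T^a\chi .
\ee
Unbroken generators decouple and are omitted. Eliminating $A_0$ gives, for a standing wave of momentum $k$,
\be
{\cal L}_2=|\dot\chi|^2-\chi^\dagger(k^2+M_D^2)\chi-4\,j^a(G^{-1})^{ab}j^b .
\label{L2}
\ee

Now $G=|\Phi_1|^2G_1+|\Phi_2|^2G_2$ with $G_j^{ab}=e_j^\dagger T^aT^be_j$. The $G_j$ are nonnegative, and they are real because $e_j^\dagger[T^a,T^b]e_j=0$. Since Eq.~(\ref{L2}) contains no gauge couplings, any real basis of generators may be used. We choose one in which $G_1+G_2=1$ and both matrices are diagonal, with entries $\sigma_1^2$ and $\sigma_2^2$. The vectors $T^ae_j$ are then mutually orthogonal.

Write $[D^cT^c,T^a]=i\Delta_{ba}T^b$ modulo unbroken generators, with $\Delta$ real. Then
\be
M_D^2\,T^ae_j=m_j^2\,T^ae_j+i\Delta_{ba}T^be_j .
\ee
Hermiticity of $M_D^2$ makes each $G_j\Delta$ antisymmetric. Hence $\Delta$ is antisymmetric and commutes with $G_1$. The generators therefore split into blocks of dimension one or two that are preserved by $\Delta$ and have fixed $\sigma_1,\sigma_2$. There are three kinds of fluctuation.
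\begin{itemize}
\item Those orthogonal to all $T^ae_j$ have constant masses and do not enter $j^a$.
\item In a block with $\sigma_1\sigma_2=0$ the constraint leaves no light field.
\item In a block with $\sigma_1\sigma_2\neq0$ one complex light field remains per generator. We call such a block a \emph{channel}.
\end{itemize}
The channels contain ${\rm rank}\,G_1+{\rm rank}\,G_2-{\rm rank}(G_1+G_2)$ generators in total. On an $F$-flat background the $F$-terms add $|{\cal W}''(\phi)\chi|^2$ to the potential, where ${\cal W}$ is the superpotential. We consider channels whose vectors $T^ae_j$ are annihilated by ${\cal W}''(\phi)$. These are unaffected by the $F$-terms and decouple from all other modes.

\subsection{The mode equation}

In a channel put $\chi=\sum_{a,j}\chi^a_j\,T^ae_j/\sigma_j$, and define
\be
\Psi=(\sigma_1\Phi_1,\sigma_2\Phi_2),\quad r^2=\Psi^\dagger\Psi,\quad
p=\Psi^\dagger\dot\Psi=r\dot r+iQ,\quad W=\Psi_1\dot\Psi_2-\Psi_2\dot\Psi_1 .
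\ee
The charge $Q$ is constant, and
\be
\dot W=(m_1^2-m_2^2)\Psi_1\Psi_2,\qquad |W|^2+|p|^2=r^2|\dot\Psi|^2 .
\label{ids}
\ee
The constraint $\Psi^\dagger\chi^a=0$ is solved by $\chi^a=\xi^a(-\bar\Psi_2,\bar\Psi_1)/r$. Suppressing the index $a$, we have $G=r^2$, $j=\im(\bar W\xi)/r$ and $|\dot\chi|^2=|\dot\xi-iQ\xi/r^2|^2+|W\xi|^2/r^4$. Eq.~(\ref{L2}) then gives
\be
\Big(\partial_t-\frac{iQ}{r^2}\Big)^2\xi+\Big(k^2+m_\perp^2+i\Delta+\frac{|W|^2}{r^4}\Big)\xi-\frac{2W^2}{r^4}\,\bar\xi=0 ,
\label{mode}
\ee
where $m_\perp^2=(m_1^2|\Psi_2|^2+m_2^2|\Psi_1|^2)/r^2$. For $\Delta=0$ this is the light sector of the four-field $U(1)$ model of~\cite{GOPS}, which is thus universal. In terms of $\eta=r\xi$, and using Eq.~(\ref{ids}), the equation reads
\be
\ddot\eta-\frac{2p}{r^2}\dot\eta+\Big(k^2+m_1^2+m_2^2+i\Delta+\frac{2p^2}{r^4}\Big)\eta-\frac{2W^2}{r^4}\,\bar\eta=0 .
\label{eta}
\ee
As a check, for $k=\Delta=0$ it is solved by $\eta=i\Psi_1\Psi_2$. This is a rigid rotation of one direction relative to the other.

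Eq.~(\ref{mode}) is unchanged by a constant rescaling of $\Psi$. In an expanding universe we therefore extract a factor $a^{-3/2}$ from all fields. This leaves the form of $j$ unchanged, because $\Psi^\dagger\chi=0$. The only effects are $k\to k/a$ and a shift of $m_j^2$ by $-\frac34H^2-\frac32\ddot a/a$, which vanishes during matter domination. We set $a=1$ until Section V\,C.

\section{Condition for resonance}

Let $\mu_k$ be the largest exponential growth rate of the solutions of Eq.~(\ref{mode}). For rational $m_2/m_1$ it is a Floquet exponent. For irrational $m_2/m_1$ it is the Lyapunov exponent, which is the same for almost all initial phases. There are two possibilities.
\begin{enumerate}
\item \emph{If $W\equiv0$ or $r$ is constant, all solutions are bounded for $k^2>\|\Delta\|$. In particular, for $\Delta=0$ there is no resonance at any $k>0$.}
\item \emph{Otherwise, for every $k_0$, the set of momenta $k>k_0$ with $\mu_k>0$ has positive measure. If $m_2/m_1$ is rational and different from one, we may have to exclude finitely many values of the relative phase of the two oscillations.}
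\end{enumerate}
The condition $W\equiv0$ means that the masses are equal and $\Phi_2/\Phi_1$ is constant. For unequal masses, $r$ is constant only if both orbits are circles. Thus any departure from circular motion produces a resonance, whatever the ratio of the amplitudes. The unstable momenta do not depend on $g\varphi$, so for large $g\varphi$ they lie within the range of Eq.~(\ref{L}).

We first prove case 1. For case 2 we derive an identity that holds when there is no resonance, and then show that it fails at a complex time.

\subsection{Stable orbits}

If $W\equiv0$, a phase rotation of $\xi$ leaves oscillators with the constant squared frequencies $k^2+m_1^2+i\Delta$, which are positive.

Now let $r$ be constant and $W\not\equiv0$, and normalize $r=1$. Put $\xi=\zeta W/|W|$ and $\Omega=\partial_t\arg W-Q$. We claim that $|W|$, $\Omega$ and $m_\perp$ are constant and that
\be
m_\perp^2=|W|^2+\Omega^2 .
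\label{circ}
\ee
For equal masses $W$ is constant, and Eq.~(\ref{circ}) follows from the radial equation $\ddot r=-m^2r+(Q^2+|W|^2)/r^3$. For unequal masses $\Psi_j=a_je^{i\nu_jt}$ up to constant phases, with $\nu_j=\pm m_j$ and $a_1^2+a_2^2=1$. Then $|W|=a_1a_2|\nu_1-\nu_2|$, $\Omega=a_2^2\nu_1+a_1^2\nu_2$ and $m_\perp^2=a_2^2\nu_1^2+a_1^2\nu_2^2$, which again gives Eq.~(\ref{circ}).

The equation for $\zeta$ therefore has constant coefficients, and it conserves
\be
|\dot\zeta|^2+\zeta^\dagger(k^2+i\Delta)\zeta+4|W|^2|\im\zeta|^2 .
\ee
This is positive definite for $k^2>\|\Delta\|$, which proves case 1.

Circular orbits with $\nu_1\ne\nu_2$ have a moving relative phase and rotating eigenvectors, and yet for $\Delta=0$ they are stable. Here the gauge theory differs from the ungauged model, in which circular orbits can be tachyonic~\cite{OP,Dufaux}.

\subsection{A consequence of stability}

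Put $\xi=e^{i\alpha}\psi$ with $\dot\alpha=Q/r^2$. In terms of the real and imaginary parts of $\psi$, Eq.~(\ref{mode}) is a Schr\"odinger equation
\be
-\ddot\psi+V(t)\psi=k^2\psi
\label{schr}
\ee
with a bounded real symmetric matrix $V$. This matrix depends on the orbital phases and on $\alpha$. We give these variables an ergodic invariant measure that projects onto the uniform measure on the closure of the phase trajectory. The initial value of $\alpha$ does not affect $\mu_k$.

Let $\psi_\pm$ be matrix solutions at complex energy $E=k^2$ that decay as $t\to\pm\infty$. The Weyl matrices $N_\pm(E)=\pm\dot\psi_\pm\psi_\pm^{-1}$ are symmetric and are analytic off $[-\sup\|V\|,\infty)$. They have positive imaginary part for $\im E>0$, and $N_\pm(-\kappa^2)=-\kappa+O(1/\kappa)$ as $\kappa\to\infty$. We use the following theorem of Kotani and Simon~\cite{KS}. If all Lyapunov exponents vanish for almost every $E$ in an interval, then for almost every realization of $V$
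\be
N_+(E+i0)=-N_-(E+i0)^\dagger
\label{refl}
\ee
almost everywhere in that interval. Both sides obey the same Riccati equation in $t$, so the identity holds at all times.

Suppose that $\mu_k=0$ for almost all $k>k_0$, and let $R^2=\max(k_0^2,\sup\|V\|)$. Define $N(k)=N_+(k^2)$ for $\im k>0$ and $N(k)=-N_-(k^2)$ for $\im k<0$. For $\re k>0$ we have $\im N>0$ on both sides of the real axis, so $(N-i)(N+i)^{-1}$ is a contraction. By Eq.~(\ref{refl}) its two boundary values agree. Morera's theorem continues it across $k>R$, and it remains a strict contraction by the maximum principle. Complex conjugation gives the same result for $k<-R$. Hence $N(k)$ is analytic for $|k|>R$.

For a real unit vector $v$, the function $v^TNv$ is real only on the imaginary axis, where it equals $ik+O(1/k)$. It therefore omits the interval $[-1,1]$ near infinity. By Picard's theorem it has no essential singularity there. Thus $N=ik+O(1/k)$ in all directions. The maximum principle makes this estimate locally uniform in $t$.

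Let $\psi(t,k)$ be the matrix solution of Eq.~(\ref{schr}) with $\psi(0)=1$ and $\dot\psi=N\psi$. Then $F=e^{-ikt}\psi$ has a convergent expansion $1+F_1/k+\cdots$ for $|k|>R$. From $\ddot F+2ik\dot F=VF$ we get $2i\dot F_1=V$, and so
\be
\int_0^tV\,dt'=\frac1\pi\oint_{|k|=2R}e^{-ikt}\psi(t,k)\,dk .
\label{key}
\ee
Both sides continue analytically in $t$ along any path that avoids the zeros of $r^2$. The contour is compact, so the integral of $V$ can be no more singular than the solutions.

The analyticity at infinity of reflectionless Weyl functions is familiar from soliton theory~\cite{Mar}. So is the idea of using the expansion in $1/k$ to restrict the poles of a potential~\cite{DG}.

\subsection{Complex zeros of the amplitude}

A bar now denotes the analytic continuation of the complex conjugate from real $t$, so $\eta$ and $\bar\eta$ are independent unknowns. Suppose that $r^2$ has a simple zero $t_*$ at which neither of the vectors $\Psi$, $\bar\Psi$ vanishes. Put $z=t-t_*$, and let $u=p/(p+\bar p)$ at $t_*$. Exchanging barred and unbarred quantities if necessary, we may assume $\re u\le\frac12$.

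Near $t_*$ we have $r^2\simeq(p+\bar p)z$, and Eq.~(\ref{ids}) gives $W\bar W=-p\bar p$ at $t_*$. Eq.~(\ref{eta}) and its conjugate therefore have a regular singular point. With $u'=1-u$, the indicial polynomial for solutions $z^\rho$ is
\be
[\rho(\rho-1)-2u\rho+2u^2]\,[\rho(\rho-1)-2u'\rho+2u'^2]-4u^2u'^2=\rho(\rho-1)^2(\rho-2).
\ee
No root is negative, and $k$ and $\Delta$ enter only at higher order in $z$. Along a ray $z\to0$, the components $\eta,\bar\eta$ of the solutions in Eq.~(\ref{key}) are therefore $O(|z|^{-1/4})$, uniformly on $|k|=2R$.

Write $\eta=h\psi$ and $\bar\eta=\bar h\bar\psi$ with $h=re^{i\alpha}$. Since $\dot h/h=p/r^2$, we have $h\propto z^u$ and $\bar h\propto z^{1-u}$ at leading order. In the basis $(\psi,\bar\psi)$ the lower left block of $V$ is
\be
V_{21}=\frac{2\bar W^2h}{r^4\bar h} .
\ee
At $t_*$ the relation $\bar\Psi\cdot\Psi=0$ makes $\Psi$ a multiple of $(-\bar\Psi_2,\bar\Psi_1)$, and hence makes $\bar p$ a multiple of $\bar W$. As $u\ne1$ we have $\bar p\ne0$, so $\bar W(t_*)\neq0$. It follows that $V_{21}\propto z^{2u-3}$ at leading order, and
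\be
\bar h\int_0^tV_{21}\,dt'=Cz^{u-1}\,[1+o(1)],\qquad C\ne0 .
\ee
This grows at least as $|z|^{-1/2}$, whereas Eq.~(\ref{key}) makes it $O(|z|^{-1/4})$. So Eq.~(\ref{key}) cannot hold.

It remains to find such a zero. For equal masses $r^2=A-B\cos(2mt+\beta)$ with $A>B>0$, and its zeros are simple. Neither $\Psi$ nor $\bar\Psi$ vanishes, because $W$ is a nonzero constant.

For unequal masses write $\Psi_j\bar\Psi_j=A_j-B_j\cos(2m_jt+\beta_j)$, where $A_j>B_j\ge0$ and $B_1+B_2>0$. When $\beta_1=\beta_2=0$, the function $r^2(iy)$ decreases for $y>0$ from a positive value to $-\infty$, with nonzero derivative. It has a simple zero, which persists for small $\beta_j$. If $\Psi$ or $\bar\Psi$ vanished at this zero, both products $\Psi_j\bar\Psi_j$ would vanish. That requires $\re t_*=-\beta_1/2m_1=-\beta_2/2m_2$. The zero is therefore of the required kind for all small phases with $\beta_1/m_1\ne\beta_2/m_2$.

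For irrational $m_2/m_1$ these phases have positive measure, which contradicts the validity of Eq.~(\ref{key}) for almost all phases. For rational $m_2/m_1$ shift time so that $\beta_1=0$. The $\Psi_j\bar\Psi_j$ are Laurent polynomials in one exponential of $t$. The existence of a simple root of $r^2$ that is not a root of $\Psi_1\bar\Psi_1$ is then decided by finitely many polynomial equations and inequations in $e^{i\beta_2}$. Such a root exists on an arc, so it exists for all but finitely many $\beta_2$. This proves case 2.

\section{Growth rate}

We now set $\Delta=0$ and consider orbits that pass close to the origin:
\be
\Psi_1=\sin m_1t+if_1\cos m_1t,\qquad
\Psi_2=\epsilon\,[\cos(m_2t+\beta)+if_2\sin(m_2t+\beta)] .
\label{orbit}
\ee
Let $\tau=\pi/m_1$, $\omega^2=k^2+m_2^2$ and $\delta^2=f_1^2+\epsilon^2$. We take $\delta\to0$ at fixed $f_1/\epsilon$, $f_2$, masses and momentum, with $\sin\omega\tau\ne0$. The result is
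\be
\mu_k=\frac{m_1}{\pi}\,[\ln\Lambda_k+o(1)] ,
\label{mu}
\ee
where the amplification $\Lambda_k$ per half period is as follows.
\begin{enumerate}
\item \emph{For irrational $m_2/m_1$, with $\gamma=(1+f_2^2)|\cos m_2\tau|$,}
\be
\Lambda_k=\frac{2\pi m_1|\sin\omega\tau|}{\omega}\;
\frac{\epsilon^2\,\Big|\gamma+\sqrt{\gamma^2-(1-f_2^2)^2}\Big|}
{\Big(\sqrt{f_1^2+\epsilon^2}+\sqrt{f_1^2+\epsilon^2f_2^2}\Big)^3} .
\label{irr}
\ee
\emph{The root in the numerator may be imaginary.}
\item \emph{For equal masses, let $f=r_{\min}/r_{\max}\to0$ at fixed $s^2=|W|^2/(|W|^2+Q^2)>0$. Then}
\be
\Lambda_k=\frac{\pi s^2}{f}\,\frac{m|\sin\omega\tau|}{\omega} .
\label{eq}
\ee
\end{enumerate}
The second formula allows comparable amplitudes. For equal masses Eq.~(\ref{mode}) is covariant under $U(2)$ rotations of $\Psi$. These bring any orbit to the form~(\ref{orbit}) with $f_2=\beta=0$, $\delta=f$ and $\epsilon=sf$.

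As in~\cite{KLS}, we treat the evolution as a sequence of scatterings. Here each scattering is a spike in the effective mass, of height $\delta^{-2}$ and width $\delta$ in units of $m_1$. Related spikes occur in inflation with nonminimal coupling~\cite{Ema}.

\subsection{One passage}

First consider the straight line $\Psi^0=\Psi(0)+t\dot\Psi(0)$, with amplitude $r_0$, and set $k=m_j=0$. Then $W$ and $Q$ are constant. Define
\be
\ell^2=Q^2+|W|^2,\quad c=Q/\ell,\quad s=|W|/\ell,\quad \dot\theta=\ell/r_0^2,\quad
\xi=r_0\,(x+iy)\,W/|W| .
\ee
The angle $\theta$ is the polar angle along the line, and its total change is $\pi$. Using $\ddot r_0=\ell^2/r_0^3$, Eq.~(\ref{mode}) becomes
\be
x''+2cy'=0,\qquad y''-2cx'+4s^2y=0 ,
\label{xy}
\ee
where primes denote $d/d\theta$. The matrix solution with $K(0)=0$ and $K'(0)=1$ is
\be
K(\theta)=\frac1{\nu^2}
\begin{pmatrix}
4s^2\theta+4c^2\nu^{-1}\sin\nu\theta & -2c(1-\cos\nu\theta)\\
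2c(1-\cos\nu\theta) & \nu\sin\nu\theta
\end{pmatrix},\qquad \nu=2\sqrt{c^2+s^2} .
\label{K}
\ee
We keep $\nu$ general for later use. At present $\nu=2$, so $K(\pi)={\rm diag}(\pi s^2,0)$. The retarded Green function is
\be
{\cal G}_0(t,t')=\ell^{-1}r_0(t)\,r_0(t')\,K\big(\theta(t)-\theta(t')\big).
\ee

Let $b$ be the distance of closest approach, which occurs at a time $O(\delta^2)$. At leading order $b^2=f_1^2+|\Psi_2(0)|^2$, $\ell=m_1b$ and $W=-m_1\Psi_2(0)$. On a straight line $r_0(t)r_0(t')\sin[\theta(t)-\theta(t')]=\ell(t-t')$. Hence, if $t$ and $t'$ are on the same side of the closest approach, ${\cal G}_0$ is $O(t-t')$ uniformly in $\delta$ and tends to $t-t'$. If they are on opposite sides, ${\cal G}_0$ is uniformly $O(1/\delta)$ and
\be
{\cal G}_0=|tt'|\,S+o(1/\delta),\qquad S=\frac{m_1}{b}K(\pi) .
\ee
In fixed axes, with $\Psi_2(0)$ regarded as a real two-component vector,
\be
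S=\pi m_1\,\Psi_2(0)\Psi_2(0)^T/b^3 .
\label{S}
\ee

Now return to the true orbit on $|t|\le\tau/2$. There $r^2$ and $r_0^2$ are both comparable to $t^2+\delta^2$. From $\Psi-\Psi^0=O(t^2r)$ and Eq.~(\ref{ids}),
\be
r^2/r_0^2=1+O(t^2),\qquad W=W(0)+O(\delta|t|r),\qquad m_\perp^2=m_2^2+O(\delta^2/r^2).
\ee
The difference between $Q/r^2$ and $Q/r_0^2$ is removed by rotating $\xi$ through an angle $O(\delta t)$. After this rotation Eq.~(\ref{mode}) differs from the straight line equation by a mass matrix
\be
U=\omega^2+O(\delta^2/r^2).
\ee
This is uniformly bounded, and it tends to $\omega^2$ for $t\ne0$.

Expand ${\cal G}={\cal G}_0-{\cal G}_0U{\cal G}_0+\cdots$. The integrals are time ordered, so exactly one factor ${\cal G}_0$ in each term straddles the closest approach. The $n$th term is bounded by $C^{n+1}/(n!\,\delta)$, and dominated convergence applies to $\delta\,{\cal G}$. The factors on either side sum to free propagators:
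\be
{\cal G}(t,t')=\frac{\sin\omega t}{\omega}\,S\,\frac{\sin\omega|t'|}{\omega}+o(1/\delta),\qquad t'<0<t .
\label{pass}
\ee
The derivatives in $t$ and $t'$ converge as well, since away from the origin the mode equation tends to the free one. Thus a free mode that would arrive at $t=0$ with value $\xi$ leaves with velocity $S\xi$, up to $o(1/\delta)$.

\subsection{Many passages}

Let $P$ be the transfer matrix from $-\tau/2$ to $\tau/2$. By Eq.~(\ref{pass}), $\delta P$ converges to a matrix of rank at most one. At leading order the values of $\xi$ at successive passages obey
\be
\xi_{n+1}=\frac{\sin\omega\tau}{\omega}\,S_n\xi_n ,
\label{rec}
\ee
where $S_n$ is given by Eq.~(\ref{S}) at $t=n\tau$. The alternating sign of $\Psi_1$ does not enter Eq.~(\ref{mode}). For equal masses all the $P$ coincide, and continuity of eigenvalues gives Eq.~(\ref{eq}).

For irrational $m_2/m_1$ the matrix $P$ depends analytically on $\beta$, which advances by $m_2\tau$ at each step. The bounds above persist in a thin complex strip of $\beta$, because $|r^2|$ remains comparable to $t^2+\delta^2$ there. By Vitali's theorem $\delta P$ converges uniformly in a smaller strip. Avila, Jitomirskaya and Sadel proved that the Lyapunov exponents of an analytic matrix function over an irrational rotation are continuous under such limits, even when the limit is not invertible (Theorem 1.5 of~\cite{AJS}). We may therefore compute the exponent from Eq.~(\ref{rec}). Multiplying the rank one matrices and applying the ergodic theorem gives
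\be
\ln\Lambda_k=\left\langle\ln\left|\frac{\pi m_1\sin\omega\tau}{\omega}\,
\frac{\re[\bar\Psi_2(0)\Psi_2(\tau)]}{(f_1^2+|\Psi_2(0)|^2)^{3/2}}\right|\right\rangle_\beta .
\ee
The real part equals $\frac12\epsilon^2[(1+f_2^2)\cos m_2\tau+(1-f_2^2)\cos(2\beta+m_2\tau)]$. The averages of numerator and denominator both follow from
\be
\langle\ln|A+B\cos\beta|\rangle_\beta=\ln\tfrac12\big|\,|A|+\sqrt{A^2-B^2}\,\big| ,
\ee
and the result is Eq.~(\ref{irr}).

\subsection{Arbitrary ellipticity}

For equal masses and $Q=0$ there is also a bound that needs no small parameter. Take $W$ real. The real part of $\xi$ obeys Hill's equation with potential $V=\ddot r/r=-m^2+\ell^2/r^4$. Its spectrum starts at $k=0$, since $r$ is a positive periodic solution. The quasimomentum then maps the upper half of the $k$ plane into itself, behaves as $k-\langle V\rangle/2k$ at large imaginary $k$, and has the Floquet exponent as its imaginary part on the real axis~\cite{MO}. By the dispersion relation, the integral of this exponent over $k>0$ is $\pi\langle V\rangle/4$.

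For $r^2=\sin^2mt+f^2\cos^2mt$ we have $\ell=mf$ and $\langle r^{-4}\rangle=(1+f^2)/2f^3$. Therefore
\be
\int_0^\infty\mu_k\,dk\ \ge\ \frac{\pi m^2(1-f)^2}{8f},\qquad 0<f\le1 .
\ee

\section{MSSM flat directions}

\subsection{Two directions}

Consider the configuration of~\cite{Gum}, in which subscripts denote color:
\be
u^c_1=s^c_2=b^c_3=\Phi_1/\sqrt3,\qquad d^c_1=\nu_e=s_1=\Phi_2/\sqrt3 .
\ee
As in that work we take the Yukawa couplings and soft masses to be flavor diagonal. The Cartan charges of the six fields have rank four, the two relations being the two monomials. Eq.~(\ref{indep}) can therefore be solved for arbitrary soft masses, and $m_j^2$ is the mean squared mass of each triple.

The two generators that mix colors 1 and 3 form a block. Each gives $|T^ae_1|^2=|T^ae_2|^2=1/6$ in the standard normalization, so the block is a channel with $\sigma_1=\sigma_2$. The only $F$-term that joins these multiplets contracts the color of $s^c$ with that of the second generation squark doublet. It vanishes in this channel, because $s^c$ keeps color 2 while the doublet has colors 1 and 3.

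Section III therefore applies. For $m_1\ne m_2$, and up to the exceptional phases noted there, this system is resonant unless both orbits are circles. If the soft masses are common within each triple, Eqs.~(\ref{irr}) and~(\ref{eq}) give the rate in this channel, with $\Psi\propto(\Phi_1,\Phi_2)$.

\subsection{One direction with two flavors}

A second monomial is not needed. Take a monomial of $n$ fields, one of which is a vector in a space of two flavors with equal soft masses. The examples we have in mind are $u^c_id^cs^c$, with $n=3$, and $H_uL_i$~\cite{EJM}, with $n=2$ and the $B\mu$ term neglected. These configurations are $F$-flat for every flavor vector. They also form the fixed set of a symmetry of Eq.~(\ref{L}), namely a Cartan rotation combined with phase rotations of the multiplets. So they decouple from the other fields at linear order.

By $D$-flatness each of the $n$ fields has modulus $r/\sqrt n$. Gauge away the phases of all but the flavored field, and let $w\in{\mathbb C}^2$ be its unit vector. Eliminating the $n-1$ gauge fields gives a sigma model with potential $m^2r^2$ and metric
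\be
dr^2+r^2\left[\frac{|dw|^2-|w^\dagger dw|^2}{n}+\frac{|w^\dagger dw|^2}{n^2}\right].
\ee
Here $m^2$ is the mean squared soft mass. The bracket is the metric of a Berger sphere~\cite{Pet}. Let $Z$ be its unit vector along the overall phase. Planes containing $Z$ have curvature 1, and the plane orthogonal to $Z$ has curvature $4n-3$. Also $\nabla_ZZ=0$, and $\nabla_XZ=JX$ for $X\perp Z$, where $J$ is a rotation through a right angle.

A homogeneous solution obeys $\ddot r=-m^2r+\ell^2/r^3$ and follows a geodesic of the sphere with speed $\dot\theta=\ell/r^2$. Its unit tangent is $\cos\vartheta\,Z+\sin\vartheta\,X$ with constant $\vartheta$. The flavor composition changes in time when $\sin\vartheta\ne0$, which we now assume. The normals $\cos\vartheta\,X-\sin\vartheta\,Z$ and $JX$ diagonalize the curvature operator of the geodesic, with eigenvalues $1$ and $1+4(n-1)\sin^2\vartheta$. Differentiating $Z$ along the geodesic shows that they rotate at unit rate relative to parallel transport. Passing from the sphere to the cone subtracts 1 from each eigenvalue. The covariant fluctuation equation~\cite{SS} for the two normal components, $\xi=\xi_1+i\xi_2$, is therefore
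\be
\Big(\partial_t-\frac{i\ell}{r^2}\Big)^2\xi+(k^2+m^2)\xi+\frac{2s^2\ell^2}{r^4}(\xi-\bar\xi)=0,\qquad s^2=(n-1)\sin^2\vartheta .
\label{flav}
\ee
On a straight line this is Eq.~(\ref{xy}) with $c=1$, so that $2<\nu\le2\sqrt3$.

For constant $r$ the energy argument of Section III\,A shows that these modes are stable. Otherwise $r^2$ has a simple zero at which $e^{i\theta}\propto z^{-1/2}$. The local exponents of $\xi$ there are $\frac12,\frac12,\frac12(1\pm\nu)$, and all exceed $-\frac32$. But $V_{21}=2s^2\ell^2e^{2i\theta}/r^4\propto z^{-3}$, so $e^{-i\theta}\int V_{21}\,dt\propto z^{-3/2}$. This contradicts Eq.~(\ref{key}). \emph{Every orbit with changing flavor and $0<f<1$ is therefore resonant}, where $f=r_{\min}/r_{\max}$.

The estimates of Section IV\,A apply to Eq.~(\ref{flav}) as they stand. As $f\to0$, Eq.~(\ref{mu}) holds with
\be
\Lambda_k=\frac{\varrho}{f}\,\frac{m|\sin\omega\tau|}{\omega},
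\ee
where $\varrho$ is the spectral radius of $K(\pi)$. It is nonzero, because
\be
{\rm tr}\,K(\pi)=\frac{\pi s^2}{1+s^2}+\Big(\frac4{\nu^3}+\frac1\nu\Big)\sin\pi\nu>0 .
\ee
Indeed, for $\nu\le3$ the sine is nonnegative. For $\nu>3$ the first term exceeds $5\pi/9$, while the second is at most $13/27$ in modulus.

\subsection{Expansion and back reaction}

The statements in this subsection are estimates. Ordinary preheating weakens as the amplitude redshifts. This resonance does not, since the amplitude is absent from the mode equation. The expansion mainly changes the factor $|\sin\omega\tau|/\omega$ from one passage to the next.

Fluctuations with $k\sim m$ start at a size of order $m$, and the linear theory fails when they reach the minimal amplitude $\delta\varphi$. This takes about $\ln(\delta\varphi/m)/\ln\Lambda_k$ passages. For $f=0.1$, $s^2=1/2$ and $\omega=3m/2$, Eq.~(\ref{eq}) gives $\Lambda_k\approx10$. With $\varphi/m=10^8$, of order ten passages suffice. For comparison, during matter domination the heavy gauge modes leave the regime~(\ref{regime}) only at $mt\sim gf^2\varphi/m\sim10^6$.

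For $\epsilon\ll f_1$, Eq.~(\ref{irr}) scales as $\epsilon^2/|f_1|^3$. Extrapolating it to $\Lambda_k\sim1$ suggests that the resonance stays fast down to amplitude ratios $\epsilon\sim|f_1|^{3/2}$. This would account for the wide, ellipticity dependent range of ratios reported in~\cite{GOPS,Gum}.

\section{Discussion}

Ellipticity protects the heavy fields from preheating, as found in~\cite{PM}. For the light fields shared by two independent directions with unequal masses, we have shown that any departure from circular motion causes a resonance, apart from the possible exceptional phases of Section III. No relation between the amplitudes is required for the instability to exist, although it can be slow. When the orbit passes close to the origin it is fast, with the rate given by Eqs.~(\ref{mu})--(\ref{eq}). A single $udd$ or $H_uL$ condensate with moving flavor behaves in the same way.

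We have not treated three or more independent directions, overlapping directions with unequal masses, channels lifted by $F$-terms, or thermal effects. Our results concern the loss of homogeneity in the linear regime. The quanta produced lie along the $D$-flat manifold, and the global charges are conserved. The argument of~\cite{AM3} that the gauge bosons remain heavy afterwards is therefore not contradicted. Testing it requires the nonlinear evolution.

\end{document}
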